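# A short proof of the gluing theorem for scalar-flat manifolds with minimal boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazaras showed that two compact scalar-flat manifolds with minimal boundary can be glued along a common submanifold of codimension at least three. The result is scalar-flat with small constant boundary mean curvature, which can be made zero under a non-degeneracy hypothesis. We prove all six versions of this theorem by one argument, based on the first eigenfunction of the conformal Laplacian, the maximum principle, and Sperner's lemma for a triangle. The argument also removes the hypothesis that the two boundaries have equal volume.

## 1. Introduction

Write $R$ for scalar curvature, $\nu$ for the outward unit normal, $\mathrm{II}$ for the second fundamental form of the boundary, and $H=\operatorname{tr}\mathrm{II}$.

Let $(M_1,g_1)$ and $(M_2,g_2)$ be compact connected $n$-manifolds with non-empty boundary, satisfying $R=0$ and $H=0$. Let $(K,g_K)$ be a non-empty compact manifold, isometrically embedded in both with codimension $m\ge3$, in one of three ways:

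- **(a)** $K$ is closed and lies in the interior of each $M_i$.
- **(b)** $K$ is closed and lies in each $\partial M_i$.
- **(c)** $K\cap\partial M_i=\partial K$, and $K$ meets $\partial M_i$ orthogonally.

Fix an isomorphism of the two normal bundles; in case (b) these are the normal bundles in $\partial M_i$. Removing tubes of radius $\varepsilon$ about $K$ and identifying the resulting faces gives the generalized connected sum $M=M_1\#_KM_2$.

**Theorem.**

**(I)** *Let $U_i$ be any neighborhood of $K$ in $M_i$. For every sufficiently large constant $A$ and all sufficiently small $\varepsilon>0$, there is a metric $\tilde g_\varepsilon$ on $M$, conformal to $g_i$ on $M_i\setminus U_i$, with*
$$R=0,\qquad H=-A\varepsilon^{m-2}.$$

**(II)** *Suppose that neither $(M_i,g_i)$ is Ricci-flat with totally geodesic boundary. Then for all sufficiently small $\varepsilon>0$ there is a metric $\tilde g_\varepsilon$ on $M$ with $R=0$ and $H=0$.*

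*In both parts, $\tilde g_\varepsilon\to g_i$ in $C^\infty$ on compact subsets of $M_i\setminus K$ as $\varepsilon\to0$. Moreover $\sup_M|\tilde g_\varepsilon-g_\varepsilon|_{g_\varepsilon}\to0$, where $g_\varepsilon$ is the explicit metric (5) below.*

The last assertion shows that $\varepsilon$ is, up to a constant factor, the actual radius of the neck.

### Previous results

Scalar-flat metrics with constant boundary mean curvature were studied by Escobar [6]. For closed manifolds, Joyce [7] constructed constant scalar curvature metrics on connected sums. Mazzieri treated sums along submanifolds, first for non-zero scalar curvature [10] and then for zero scalar curvature [11]. Ao, González and Sire [1] treat boundary connected sums of non-degenerate summands with positive mean curvature.

In the present setting the best result is due to Kazaras [8, Theorems $1_{a,b,c}$ and $2_{a,b,c}$]. Assuming $\operatorname{Vol}(\partial M_1)=\operatorname{Vol}(\partial M_2)$, he obtains (I) with some constant $H=O(\varepsilon^{m-2})$, and (II), both with $C^2$ convergence. His "surgery-ready" embeddings satisfy (c), and connectedness is implicit in his paper. I know of no other proof of these theorems.

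### What is new

The main contribution is the proof. Following [11], the argument in [8] has five analytic stages:

1. weighted estimates for a mixed boundary problem on the neck;
2. an approximate inverse, modulo an approximate kernel, built from singular solutions on the summands;
3. an iteration giving a uniformly bounded exact inverse;
4. a nonlinear contraction argument;
5. two separate analyses of the remaining obstruction, one for (I) and one for (II).

Here no inverse operator is constructed. We perturb $g_\varepsilon$ by two parameters, one on each summand, and take the first eigenfunction $u$ of the conformal Laplacian. It exists and is positive for every value of the parameters. The maximum principle shows that $u$ is nearly constant on each summand and is trapped between these two constants on the neck. Sperner's lemma then gives parameters for which the eigenvalue vanishes and the two constants agree. This proves (II), and (I) follows by a short minimization.

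The three types of embedding differ only in the description of the neck. The statement is also stronger than in [8]: there is no volume hypothesis, and the value of $H$ in (I) is prescribed.

Several ingredients are borrowed. The fibrewise Schwarzschild neck, barriers of $\cosh$ type, and the use of one metric perturbation on each summand come from [10, 11, 8]. Interpolation at an intermediate scale is as in [7], so our auxiliary metric $g_\varepsilon$ differs near $K$ from that of [8]. Obtaining scalar-flat metrics by moving the first eigenvalue through zero goes back to Kazdan and Warner [9]. The behavior of such eigenvalues under surgery was studied by Bär and Dahl [3].

No gluing or surgery theorem is used. We rely only on standard curvature formulas, standard elliptic theory, and Brouwer's fixed point theorem.

### Conventions

Put $\alpha=\frac{4(n-1)}{n-2}$ and $q=\frac n{n-2}$. The metric $u^{4/(n-2)}g$ has scalar and mean curvature
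$$u^{-\frac{n+2}{n-2}}(-\alpha\Delta u+Ru)\qquad\text{and}\qquad u^{-q}\left(\tfrac\alpha2\partial_\nu u+Hu\right).\tag{1}$$

Fix a smooth function $\beta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Positive constants $c,C$ are independent of $\varepsilon$, of $A$, and of the small parameters $s,\kappa$ introduced below.

## 2. The two perturbations

For a symmetric 2-tensor $h_i$ on $M_i$, let
$$S_i(s)=\int_{M_i}R+2\int_{\partial M_i}H,\qquad\text{computed in the metric }g_i+sh_i .$$
Thus $S_i(0)=0$. The first variation of this functional at a metric $g$ in a direction $h$ is (see [2])
$$-\int\left\langle \mathrm{Ric}-\tfrac12Rg,\,h\right\rangle-\int_{\partial}\left\langle \mathrm{II}-Hg|_\partial,\,h|_\partial\right\rangle.\tag{2}$$

The next lemma is a form of the classical fact that total scalar curvature can be lowered locally.

**Lemma 1.** *There is a tensor $h_i$, compactly supported in $M_i\setminus K$, such that $S_i(s)\le-cs^2$ for small $s\ge0$. In the setting of (I) it can be chosen with support in $U_i$. In the setting of (II) it can be chosen with $S_i'(0)<0$.*

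*Proof.* Consider (II) first. If $\mathrm{Ric}\not\equiv0$, it is non-zero at some interior point off $K$. Take $h_i=\phi\,\mathrm{Ric}$, with $\phi\geq0$ a bump function near that point. Otherwise $\mathrm{II}$ is non-zero at some point of $\partial M_i\setminus K$, and we take a bump function times an extension of $\mathrm{II}$. In either case (2) gives $S_i'(0)<0$, which implies the required inequality.

For (I), let $h$ be trace-free and supported in a small interior ball in $U_i\setminus K$. The linearized Ricci tensor is then [4, Theorem 1.174]
$$2\,\mathrm{Ric}'_{ab}=(\nabla^*\nabla h)_{ab}+\nabla_a(\operatorname{div}h)_b+\nabla_b(\operatorname{div}h)_a+O(|h|).$$
Differentiating (2) and integrating by parts gives
$$S_i''(0)=\int\left(-\tfrac12|\nabla h|^2+|\operatorname{div}h|^2+O(|h|^2)\right).$$

Let $y$ be a coordinate function on the ball. Since $n\ge3$, there are orthonormal 1-forms $e,e'$ orthogonal to $dy$. With a bump function $\phi$, take
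$$h=\phi\,\sin(\ell y)\,(e\otimes e-e'\otimes e').$$
As $\ell\to\infty$, both $h$ and $\operatorname{div}h$ stay bounded, while $\int|\nabla h|^2\to\infty$. So $S_i''(0)<0$ for some $\ell$. Choose $h_i=\pm h$ so that $S_i'(0)\le0$, and apply Taylor's theorem. ∎

Fix these tensors from now on.

## 3. The neck

### A common tube

By polar decomposition we may assume that the isomorphism of normal bundles is an isometry. Call the common rank-$m$ bundle $E\to K$. In case (b), $E=E'\oplus\mathbb R$, where the last coordinate $x^m$ corresponds to the inward normal, and we use only the half $x^m\ge0$. Write $r=|x|$ for $x\in E$.

For small $r_0\le1$, identify the tube $\{r\le r_0\}$ with a neighborhood of $K$ in $M_i$ as follows.

- In case (a), use the normal exponential map.
- In case (b), use the normal exponential map within $\partial M_i$, followed by the inward normal geodesics.
- In case (c), take an auxiliary metric that is a product on a collar of $\partial M_i$, with collar coordinate $y$. Apply its exponential map to the $g_i$-normal vectors of $K$. Along $\partial K$ these vectors are tangent to $\partial M_i$, so near $\partial K$ we have $y(\exp_zx)=y(z)+dy(x)=y(z)(1+O(r))$. Hence the tube maps into $M_i$, and exactly its part over $\partial K$ maps into $\partial M_i$.

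In each case the differential along $K$ is the natural identification $TK\oplus E=TM_i|_K$. Take $r_0$ so small that the tubes miss the supports of the $h_i$. Extend $r$ by the constant $r_0$ outside the tubes.

### The model metric

Choose a metric connection on $E$; in case (b), take the sum of one on $E'$ and the trivial connection. Let $Dx:TE\to E$ be its vertical projection. Define
$$G_0=g_K+|Dx|^2,\qquad G_\varepsilon=g_K+W^2|Dx|^2,\qquad W=\left(1+(\varepsilon/r)^{m-2}\right)^{\frac2{m-2}}.$$
The metric $G_0$ is smooth, and it agrees with both $g_1$ and $g_2$ at the points of $K$. For $r\ge\varepsilon$ we have $1\le W\le4$.

Put $t=\log(r/\varepsilon)$, and let $\gamma$ be the vertical round metric on the unit sphere bundle. Then
$$G_\varepsilon=g_K+\rho^2(dt^2+\gamma),\qquad \rho=rW=\varepsilon\left(2\cosh\tfrac{(m-2)t}2\right)^{\frac2{m-2}}.$$
So the inversion $x\mapsto\varepsilon^2x/r^2$, which is $t\mapsto-t$, is an isometry. The volume density is $\rho^m$, so functions of $t$ satisfy
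$$\Delta_{G_\varepsilon}f=\rho^{-2}\left(f''+(m-2)\frac{\rho'}\rho f'\right).\tag{3}$$

On $\varepsilon\le r\le r_0$, the metric $G_\varepsilon$ satisfies
$$|R|\le C,\qquad |H|\le C,\qquad \partial_\nu r=0.\tag{4}$$
Indeed, the projection to $K$ is a Riemannian submersion with totally geodesic fibres [4, 9.59]. O'Neill's formula [4, 9.37] therefore gives $R=R_K+R_{\rm fibre}-|\mathcal A|^2$. The fibres are scalar-flat because $1+(\varepsilon/r)^{m-2}$ is harmonic on $\mathbb R^m\setminus\{0\}$. The tensor $\mathcal A$ is, up to sign, half the curvature of the connection applied to $x$, so $|\mathcal A|\le Cr$.

In case (b), the boundary is the fixed set of the isometry $x^m\mapsto-x^m$, which preserves $r$. Hence $H=0$ and $\partial_\nu r=0$. In case (c), $\nu$ is the horizontal lift of the normal of $\partial K$ in $K$. Hence $\partial_\nu r=0$, and $H=H_{\partial K}$ because the fibres are totally geodesic. This proves (4).

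### The glued metric

Form $M$ from the two *halves* $\{r\ge\varepsilon\}\subset M_i$, using the inversion as transition map near $r=\varepsilon$. Let $N=\{r<r_0\}\subset M$ be the neck. Its complement consists of two compact sets $Z_i\subset M_i\setminus K$ that do not depend on $\varepsilon$.

Define $\tau$ and $\delta$ by
$$\tau=\varepsilon^{m-2}=\delta^{m-1},$$
so that $\varepsilon\ll\delta\ll1$. On the $i$-th half set
$$g_\varepsilon=\beta(r/\delta)\,G_\varepsilon+\bigl(1-\beta(r/\delta)\bigr)\,g_i.\tag{5}$$
This is a smooth metric on $M$. For small $s=(s_1,s_2)$ put
$$g=g_\varepsilon+s_1h_1+s_2h_2 .$$
Unless stated otherwise, all geometric quantities now refer to $g$. On the $i$-th half, $g$ is uniformly equivalent to $g_i$.

**Lemma 2.** *For small $\varepsilon$ and $s$, the following hold.*

1. *$|R|\le C/r$, $\ |H|\le C$, and $\int_N|R|+\int_{N\cap\partial M}|H|\le C\tau$.*
2. *Let $\chi_i=1-\beta(r/\varepsilon)$ on the $i$-th half and $\chi_i=0$ on the other half. Then $\partial_\nu\chi_i=0$ and $\int_M|\Delta\chi_i|\le C\tau$.*
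3. *The function $w=\frac12(r^{1/2}+\varepsilon r^{-1/2})$ is smooth on $N$, and $\Delta w\ge cr^{-3/2}-Cr^{-1/2}$. Also $|\partial_\nu r|\le Cr$ on $N\cap\partial M$.*
4. *There is a smooth $\zeta\ge0$ on $M$ with $|\nabla\zeta|\le C$ and $|\Delta\zeta|\le C/r$, such that $\zeta=0$ and $\partial_\nu\zeta\le-1$ on $\partial M$.*

*Proof.* Use finitely many fixed bundle charts $(z,x)$. For $\varepsilon\le r\le r_0$ and $j=0,1,2$,
$$|\partial^j(g_i-G_0)|\le Cr^{1-j},\qquad|\partial^j(G_\varepsilon-G_0)|\le C(\varepsilon/r)^{m-2}r^{-j}.$$
In particular $|\partial g|\le C/r$ on $N$. For $r\ge\delta$ we have $(\varepsilon/r)^{m-2}\le r$, and so
$$|\partial^j(g-G_0)|+|\partial^j(G_\varepsilon-G_0)|\le Cr^{1-j}\qquad(\delta\le r\le r_0).\tag{6}$$
For $r\le\delta$ we have $g=G_\varepsilon$.

*Part 1.* The pointwise bounds follow from (4) and (6) on $N$, and are clear on $Z_i$. On $N$, both curvatures vanish for $r\ge2\delta$. Hence both integrals are at most $C\int_0^{2\delta}r^{m-2}\,dr\le C\tau$.

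*Part 2.* The derivatives of $\chi_i$ are supported in $\{r\le2\varepsilon\}$. On this set (4) applies and $|\Delta\chi_i|\le C\varepsilon^{-2}$. Its volume is at most $C\varepsilon^m$.

*Part 3.* The function $w=\sqrt\varepsilon\cosh(t/2)$ is even in $t$, hence smooth across $r=\varepsilon$. Since $\rho'w'\ge0$, formula (3) gives
$$\Delta_{G_\varepsilon}w\ge \frac{w}{4\rho^2}\ge cr^{-3/2}.$$
By (6), replacing $G_\varepsilon$ by $g$ changes $\Delta w$ by $O(r|\partial^2w|+|\partial w|)=O(r^{-1/2})$. It changes $\nu$ by $O(r)$, so (4) gives the bound on $\partial_\nu r$.

*Part 4.* On $N$, let $\zeta_0$ be $1$ in case (a), $(1+\varepsilon^2/r^2)x^m$ in case (b), and the pullback of a boundary defining function of $K$ in case (c). In each case $\zeta_0$ is invariant under the inversion, with $|\partial\zeta_0|\le C$ and $|\partial^2\zeta_0|\le C/r$. On $N\cap\partial M$ it vanishes and satisfies $\partial_\nu\zeta_0\le-c$. Use the cutoff $\beta(4r/r_0)$ to patch $\zeta_0$ to fixed boundary defining functions of the $M_i$, and multiply by a large constant. ∎

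## 4. A maximum principle

The following lemma is the only estimate needed across the neck. It says that a function nearly attains its maximum at a definite distance from the gluing site.

**Lemma 3.** *Given $\Lambda,\eta>0$, there are $a,C'>0$ such that the following holds for all small $\varepsilon$ and $s$. If $f\in C^\infty(M)$ satisfies $\Delta f\ge-\Lambda/r$ on $M$ and $\partial_\nu f\le\Lambda$ on $\partial M$, then there is a point $p$ with*
$$r(p)\ge a,\qquad f(p)\ge\max f-\eta,\qquad\Delta f(p)\le C'.$$

*Proof.* For $0<a<r_0/2$ put
$$\psi=\beta(r/a)\,w-2\Lambda a\,e^{-\zeta/a}.$$
We have $0<w\le\sqrt r$ and $|dw/dr|\le r^{-1/2}$. Also
$$\Delta(ae^{-\zeta/a})=e^{-\zeta/a}\left(|\nabla\zeta|^2/a-\Delta\zeta\right).$$
Parts 3 and 4 of Lemma 2 therefore give
$$|\psi|\le\sqrt{2a}+2\Lambda a,\qquad\partial_\nu\psi\le C\sqrt a-2\Lambda,\qquad\Delta\psi\ge cr^{-3/2}-\frac{C(1+\Lambda)}r\ \text{ on }\{r\le a\}.$$
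Fix $a$ so small that $|\psi|\le\eta/2$, that $\partial_\nu\psi<-\Lambda$, and that $\Delta\psi>\Lambda/r$ on $\{r\le a\}$. On $\{r\ge a\}$ we have $|\Delta\psi|\le C'$, with $C'$ independent of $\varepsilon$ and $s$.

Let $p$ be a maximum point of $f+\psi$. Then $f(p)\ge\max f-\eta$. Since $\partial_\nu(f+\psi)<0$, the point $p$ is interior, so $\Delta(f+\psi)(p)\le0$. This forces $r(p)>a$, and then $\Delta f(p)\le C'$. ∎

## 5. The first eigenfunction

For a constant $\kappa$, consider the bilinear form
$$Q(f,\varphi)=\int_M\bigl(\alpha\langle\nabla f,\nabla\varphi\rangle+Rf\varphi\bigr)+2\int_{\partial M}(H-\kappa)f\varphi .$$
Let $\lambda=\inf_{f\neq0} Q(f,f)/\int_Mf^2$ be its first eigenvalue. Since $M$ is connected, $\lambda$ is simple and has a smooth positive eigenfunction $u$. We normalize it so that
$$-\alpha\Delta u+Ru=\lambda u\ \text{ on }M,\qquad\tfrac\alpha2\partial_\nu u+Hu=\kappa u\ \text{ on }\partial M,\qquad\max u=1.\tag{7}$$
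For fixed $\varepsilon$ and $\kappa$, simplicity and elliptic estimates show that $\lambda$ and $u\in C^0(M)$ depend continuously on $s$.

**Lemma 4.** *Every sequence $(\varepsilon,s,\kappa)\to0$ has a subsequence along which $u$ converges smoothly on compact subsets of $M_i\setminus K$ to a constant $\mu_i$, for $i=1,2$. Moreover,*
$$\max(\mu_1,\mu_2)=1,\qquad\min_Mu\to\min(\mu_1,\mu_2).$$

*Proof.* Put $\omega=\int_M|R|+2\int_{\partial M}|H-\kappa|$. Then $\omega\to0$, by Lemma 2 and because $R,H=O(|s_i|)$ on $Z_i$. Testing with the constant $1$ gives $\lambda\le\omega/\operatorname{Vol}(M)$.

Hence (7) gives $\Delta u\ge-C/r$ and $|\partial_\nu u|\le C$. Lemma 3 with $\eta=\frac12$ yields a point $p$ with $u(p)\ge\frac12$ and
$$-\lambda u(p)=\alpha\Delta u(p)-R(p)u(p)\le\alpha C'+C/a.$$
So $\lambda$ is also bounded below, and $|\Delta u|\le C/r$.

On compact subsets of $M_i\setminus K$ we have $g\to g_i$ smoothly. By local elliptic estimates for (7), a subsequence of $u$ converges smoothly there. The identity $Q(u,u)=\lambda\int u^2$ gives
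$$\alpha\int_M|\nabla u|^2\le2\omega\to0.$$
Since $M_i\setminus K$ is connected, the limit is a constant $\mu_i\in[0,1]$.

Finally, apply Lemma 3 to $u$ and to $-u$, with any $\eta>0$. The convergence is uniform on $\{r\ge a\}$, so
$$\max(\mu_1,\mu_2)\ge1-\eta,\qquad\liminf\,\min_M u\ge\min(\mu_1,\mu_2)-\eta.$$
Let $\eta\to0$. The reverse inequalities are immediate. ∎

## 6. Choosing the parameters

Fix points $p_i\in Z_i$. The two parts of the theorem use the following data.

| | $\kappa$ | $s_*$ | $b_i$ |
|---|---|---|---|
| (I) | $-A\tau$ | $0$ | $2\operatorname{Vol}_{g_i}(\partial M_i)$ |
| (II) | $0$ | $-A\tau$ | $-S_i'(0)$ |

In both parts $b_i>0$. We let $s$ range over the triangle
$$T=\{s_1\ge s_*,\ \ s_2\ge s_*,\ \ s_1+s_2\le2\tau^{1/3}\},$$
which shrinks to the origin as $\varepsilon\to0$.

**Proposition 5.** *Fix $A$ sufficiently large. For all small $\varepsilon$ there is $s\in T$ such that $\lambda=0$ and $u(p_1)=u(p_2)$.*

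*Proof.* Let $f$ be smooth with $|f|\le1$. Since $\partial_\nu\chi_i=0$,
$$Q(f,\chi_i)=-\alpha\int_Mf\Delta\chi_i+\int_MRf\chi_i+2\int_{\partial M}Hf\chi_i-2\kappa\int_{\partial M}f\chi_i .$$
By Lemma 2, the first term and the curvature integrals over $N$ are $O(\tau)$. On $Z_i$ we have $\chi_i=1$ and $R,H=O(|s_i|)$. If $f=1$ on $Z_i$, the curvature integrals over $Z_i$ add up to $S_i(s_i)$. Therefore
$$\Bigl|\,Q(f,\chi_i)-S_i(s_i)+2\kappa\int_{\partial M}f\chi_i\,\Bigr|\le C_0\tau+C_0|s_i|\sup_{Z_i}|f-1|,\tag{8}$$
with $C_0$ independent of $A$. Fix any $A$ with $Ab_i>C_0$ for $i=1,2$. We show that two claims hold for all small $\varepsilon$.

*Claim 1. On the side $s_1+s_2=2\tau^{1/3}$ of $T$, we have $\lambda<0$.*

On this side, $s_i\ge\tau^{1/3}$ for some $i$. Lemma 1 and (8) with $f=\chi_i$ give
$$Q(\chi_i,\chi_i)\le-c\tau^{2/3}+C(1+A)\tau<0 .$$

*Claim 2. Let $\{i,j\}=\{1,2\}$. On the side $s_i=s_*$ of $T$, if $u(p_i)\ge u(p_j)$ then $\lambda>0$.*

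Suppose this fails along a sequence $\varepsilon\to0$, and pass to a subsequence as in Lemma 4. Then $\mu_i\ge\mu_j$, so $\mu_i=1$. Thus $u\to1$ uniformly on $Z_i$, and
$$\liminf\int_{\partial M}u\chi_i\ge\operatorname{Vol}_{g_i}(\partial M_i).$$
For either row of the table, (8) with $f=u$ now gives
$$\lambda\int_Mu\chi_i=Q(u,\chi_i)\ge\bigl(Ab_i-C_0-o(1)\bigr)\tau>0 .$$
This is a contradiction.

Now consider the closed subsets of $T$ given by
$$F_0=\{\lambda\ge0\},\qquad F_1=\{\lambda\le0,\ u(p_1)\ge u(p_2)\},\qquad F_2=\{\lambda\le0,\ u(p_2)\ge u(p_1)\}.$$
They cover $T$. By the two claims, each misses a different side of $T$. Sperner's lemma [12] says that three such sets have a common point, and that point is the required $s$.

For completeness we recall why. Each $F_l$ is non-empty, since it must contain the vertex opposite the side it misses. Suppose there is no common point. Send $s$ to the point of $T$ whose barycentric coordinates are proportional to the numbers $\operatorname{dist}(s,F_l)$, where the $l$-th coordinate vanishes on the side missed by $F_l$. By Brouwer's theorem this map has a fixed point. The fixed point lies in some $F_l$, and hence on the side missed by $F_l$, which is absurd. ∎

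## 7. Proof of the theorem

For each small $\varepsilon$, choose $s$ as in Proposition 5. Since $u(p_1)=u(p_2)$, every limit in Lemma 4 has $\mu_1=\mu_2=1$. Hence $u\to1$ uniformly on $M$, and smoothly on compact subsets of $M_i\setminus K$.

By (1) and (7), the metric $\hat g=u^{4/(n-2)}g$ satisfies
$$R_{\hat g}=0,\qquad H_{\hat g}=\kappa u^{1-q}.$$
Because $s\to0$, it has both convergence properties stated in the theorem.

**Part (II).** Here $\kappa=0$, so we take $\tilde g_\varepsilon=\hat g$.

**Part (I).** Here $\kappa=-A\varepsilon^{m-2}<0$, and it remains to remove the factor $u^{1-q}$. In the rest of the proof we work in the metric $\hat g$. By (1), we need $v>0$ with
$$\Delta v=0\ \text{ on }M,\qquad\tfrac\alpha2\partial_\nu v+|\kappa|\left(v^q-u^{1-q}v\right)=0\ \text{ on }\partial M.\tag{9}$$
This is the Euler–Lagrange equation of
$$J(v)=\frac\alpha4\int_M|\nabla v|^2+|\kappa|\int_{\partial M}\left(\frac{|v|^{q+1}}{q+1}-u^{1-q}\,\frac{v^2}2\right),$$
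which is finite on $W^{1,2}(M)$ by the trace inequality.

As a function of $|v|$, the boundary integrand decreases up to $1/u$ and increases afterwards. The value $1/u$ lies in the interval $I=[1,1/\min u]$. So replacing $v$ pointwise by the point of $I$ nearest to $|v|$ does not increase $J$.

There is therefore a minimizing sequence with values in $I$. It is bounded in $W^{1,2}$, so a subsequence converges weakly in $W^{1,2}$ and almost everywhere on $M$ and on $\partial M$. By lower semicontinuity and dominated convergence, the limit $v$ minimizes $J$ over all of $W^{1,2}(M)$. Thus $v$ is a weak solution of (9) with
$$1\le v\le1/\min u.$$

In particular $v\to1$ uniformly as $\varepsilon\to0$. The Neumann data in (9) are bounded, so the usual local $L^p$ and Schauder estimates show that $v$ is smooth (see also [5]). These estimates are uniform in $\varepsilon$ on compact subsets of $M_i\setminus K$, where $\hat g$ and $u$ converge smoothly. Hence $v\to1$ smoothly on those sets.

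The metric
$$\tilde g_\varepsilon=v^{4/(n-2)}\hat g=(uv)^{4/(n-2)}\,(g_\varepsilon+s_1h_1+s_2h_2)$$
has $R=0$ and $H=-A\varepsilon^{m-2}$, and it has both convergence properties. For small $\varepsilon$, the neighborhood $U_i$ contains the tube $\{r\le2\delta\}$ as well as the support of $h_i$. So $\tilde g_\varepsilon$ is conformal to $g_i$ on $M_i\setminus U_i$. ∎

**Remark.** The proof of (II) never uses that the boundaries are non-empty. It therefore also proves Mazzieri's theorem for closed scalar-flat summands that are not Ricci-flat [11, Theorem 1.2].
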